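\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The asymptotic number of graphs with a cospectral mate obtained by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are cospectral when their adjacency matrices are conjugate by a real orthogonal matrix $Q$. A switching is such a conjugation in which $Q$ is the identity outside some set of vertices. Godsil--McKay switching on four vertices gives a non-isomorphic cospectral mate to a proportion $(\frac1{12}+o(1))n^42^{-n}$ of the graphs on $n$ vertices, and no better lower bound is known for the proportion of graphs with a mate.

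We show that all switchings together give asymptotically the same number, even if $Q$ is arbitrary on all but $\sqrt n\log^2n$ of the vertices. The number still does not change if we also admit every rational $Q$ for which $\Z^n\cap Q\Z^n$ has index at most $\exp(\sqrt n/\log n)$ in $\Z^n$. Outside a proportion $O(n^22^{-n})$ of the graphs, every mate obtained in these ways is a Godsil--McKay switch on four vertices. As an application, we find the asymptotic probability that a graph is not determined by its spectral data at a given set of vertices.
\end{abstract}

\section{Introduction}

A graph is \emph{determined by its spectrum} (DS) if it has no \emph{cospectral mate}, that is, no non-isomorphic graph with the same adjacency eigenvalues. It is \emph{determined by its generalized spectrum} (DGS) if it has no cospectral mate whose complement is also cospectral with its complement. A central question of the subject is how many graphs fail to be determined, and why they fail; see \cite{DH}. Haemers \cite{Hae} conjectured that almost all graphs are DS. This is open; Koval and Kwan \cite{KK} constructed exponentially many DS graphs.

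For the generalized spectrum, Wang and Xu \cite{WX} reduced the question to the arithmetic of rational orthogonal matrices. Wang \cite{W13,W17} then proved that a graph is DGS if $2^{-\lfloor n/2\rfloor}\det W$ is odd and square-free, where $W$ is its walk-matrix. Recently Xiang \cite{Xiang} proved that almost all graphs are DGS. His theorem gives no rate and does not describe the exceptions.

In the other direction, the main source of cospectral mates is \emph{switching}, which is conjugation by an orthogonal matrix that moves only some of the vertices. The first such method is due to Godsil and McKay \cite{GM}, and many others followed, for example \cite{AH,WQH}. Let $g_n$ be the number of unlabelled graphs on $n$ vertices. Haemers and Spence \cite{HS} showed that Godsil--McKay switching on four vertices gives a mate to at least $(\frac1{24}-o(1))n^3g_{n-1}$ of them. As far as we know this bound has never been improved, which suggests the following sharp form of Haemers' conjecture.

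\begin{conjecture}\label{conj}
The number of unlabelled graphs on $n$ vertices with a cospectral mate is $(\frac1{24}+o(1))n^3g_{n-1}$.
\end{conjecture}

The known upper bounds treat restricted families of conjugating matrices. Abiad, van de Berg and Simoens \cite{ABS} counted asymptotically the graphs produced by individual switching methods of fixed size. Wang and Zhao \cite{WZ} proved that almost no graph has a mate through a rational orthogonal matrix of fixed level, and Zhao \cite{Zhao} allowed denominators of size $o((n/\log n)^{1/10})$. Van de Berg and Van Werde \cite{BW} excluded local switchings for the $2$-core of a sparse random graph.

We prove the count of Conjecture~\ref{conj} for a much larger family. For a real orthogonal $n\times n$ matrix $Q$, put
\[
M(Q)=\{y\in\Z^n: Q^Ty\in\Z^n\}=\Z^n\cap Q\Z^n .
\]
We call $Q$ \emph{tame} if at least one of the following holds.
\begin{itemize}
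\item[(a)] At least $\sqrt n\log^2n$ rows of $Q$ are integral.
\item[(b)] The index of $M(Q)$ in $\Z^n$ is at most $\exp(\sqrt n/\log n)$.
\item[(c)] Every entry of $Q$ is a fraction with denominator at most $n^{1/9}$.
\end{itemize}
Condition (a) covers every switching, known or not, that leaves $\sqrt n\log^2n$ vertices fixed. The switching set may contain almost all the vertices, and $Q$ need not be rational or fix the all-one vector. Condition (b) allows denominators far beyond any power of $n$, and (c) contains the families of \cite{WZ,Zhao}.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] All but a proportion $O(n^22^{-n})$ of the graphs $G$ on $n$ vertices have the following property. If $Q$ is tame and $Q^TA(G)Q=A(H)$ for a graph $H$ not isomorphic to $G$, then $H$ is isomorphic to the graph obtained from $G$ by Godsil--McKay switching on a set of four vertices, and $G$ has only one such switching set.
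\item[(ii)] The proportion of graphs on $n$ vertices that have a cospectral mate through a tame matrix is $(\frac1{12}+o(1))n^42^{-n}$. The number of such unlabelled graphs is $(\frac1{24}+o(1))n^3g_{n-1}$.
\end{itemize}
\end{theorem}

Thus no collection of tame constructions can improve the bound of Haemers and Spence, even by a constant factor. The theorem says nothing about matrices that are not tame, so it proves neither Conjecture~\ref{conj} nor Haemers' conjecture.

The proof rests on a structure theorem for the subgroups of $\Z^n$ that are invariant under a random adjacency matrix (Lemma~\ref{structure}). It handles all primes, all composite moduli and characteristic zero at once, and it fails with probability far below $2^{-n}$. The greedy selection and the seminorm in its proof come from inverse Littlewood--Offord theory \cite{Hal,TV,NV}. Weighing the number of structured vectors against their concentration is standard in that theory; see \cite{FJLS}, and \cite{FJSS,NW} for symmetric matrices modulo a prime. In Lemma~\ref{marked} we treat cokernels as $\Z[x]$-modules, as in \cite{LV}, and test a short list of primes against independent random vectors, as in \cite{NW,Xiang}.

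Section 2 contains notation and elementary facts. Theorem~\ref{main} is proved in Section 3. Section 4 gives two applications to spectral characterization, and Section 5 discusses what remains open.

\section{Preliminaries}

Throughout, $n$ is large and $A$ is the adjacency matrix of a uniformly random graph on $[n]=\{1,\dots,n\}$. We write $e_i$ for the unit vectors, $\one$ for the all-one vector, $|y|$ for the Euclidean norm, $\bar S=[n]\setminus S$, and $A[S,S']$ for the submatrix with rows in $S$ and columns in $S'$. An event is \emph{negligible} if its probability is $O(n^22^{-n})$. We fix
\[
h=\frac{\sqrt n}{\log n},\qquad m=32000\,h,
\]
so that $\exp(O(m^2\log n))=e^{o(n)}$.

Let $M$ be a subgroup of $\Z^n$, and let $\bar e_i$ be the image of $e_i$ in $\Z^n/M$. For $S\subseteq[n]$ put
\[
\rho_S(M)=\max_{t\in\Z^n/M}\Pr\Big(\sum_{i\in S}x_i\bar e_i=t\Big),\qquad \rho(M)=\rho_{[n]}(M),
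\]
where the $x_i$ are independent and uniform in $\{0,1\}$. This quantity does not increase when $S$ grows and does not decrease when $M$ grows. Also $\rho(M)\ge 1/[\Z^n:M]$. Put
\[
M^*=\{\theta\in\R^n:\theta\cdot y\in\Z\text{ for all }y\in M\}.
\]
The compact group $M^*/\Z^n$ is the character group of $\Z^n/M$. We call $M$ \emph{invariant} if $AM\subseteq M$. Since $A$ is symmetric, this implies $AM^*\subseteq M^*$.

\begin{lemma}\label{basic}
Let $Q$ be orthogonal. The columns of $Q$ lie in $M(Q)^*$, and $e_i\in M(Q)$ if and only if row $i$ of $Q$ is integral. If $Q^TAQ$ is integral, then $M(Q)$ is invariant.
\end{lemma}
\begin{proof}
The first two statements follow from the definition. For the last, use $Q^TAy=(Q^TAQ)Q^Ty$.
\end{proof}

An integral row of an orthogonal matrix has one entry $\pm1$ and all other entries zero. Hence the numbers of integral rows and of integral columns are equal. We shall also use Odlyzko's observation \cite{Odl} that a subspace of codimension $c$ in $\R^k$ contains at most $2^{k-c}$ vectors of $\{0,1\}^k$.

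\begin{lemma}\label{triple}
Let $a_1,\dots,a_k$ be nonzero elements of an abelian group, with $k\ge3$. Unless they all equal one element of order two, $\Pr(\sum x_ia_i=t)\le3/8$ for every $t$.
\end{lemma}
\begin{proof}
By conditioning we may assume $k=3$. The solutions $x$ form an independent set in the $3$-cube. An independent set of size four is a parity class, and a parity class with constant sum forces $a_1=a_2=a_3=-a_1$.
\end{proof}

For a set $C$ of four vertices, let $Q_C$ be the orthogonal matrix that equals $\frac12J-I$ on $C$ and the identity elsewhere, where $J$ is the all-one matrix. A direct calculation shows that $Q_C^TAQ_C$ is an adjacency matrix if and only if $C$ induces a regular graph and every other vertex has an even number of neighbours in $C$. We then call $C$ a \emph{switching set}. The new graph is the Godsil--McKay switch: each outside vertex with two neighbours in $C$ is joined to the other two vertices of $C$ instead. The next lemma is essentially in \cite{HS}.

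\begin{lemma}\label{gm}
The existence of two switching sets is negligible. If $V\subseteq[n]$ and $|V|\ge n/2$, then the probability that $V$ contains a switching set giving a non-isomorphic graph is $(2+o(1))\binom{|V|}{4}2^{-n}$.
\end{lemma}
\begin{proof}
Eight of the $64$ graphs on four vertices are regular, so a given $C$ is a switching set with probability $2^{1-n}$. Two different sets impose two independent parity conditions on every other vertex. Hence the expected number of pairs of switching sets is $O(n^84^{-n})$.

Condition on $C$ being a switching set. Let $b$ be the number of outside vertices with two neighbours in $C$, and let $b_c$ of these be adjacent to $c\in C$. Switching replaces $b_c$ by $b-b_c$ and preserves the degrees outside $C$. If the degree sequence is preserved, then $b_c+b_{c'}-b=0$ for some $c,c'\in C$, possibly equal. The left side is a sum of $n-4$ independent, identically distributed, non-constant variables, so it vanishes with probability $O(n^{-1/2})$. The first two Bonferroni inequalities finish the proof.
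\end{proof}

The following known results are needed only in Section 4. Let $W=[\one,A\one,\dots,A^{n-1}\one]$, and let $\vartheta(G)=2^{-\lfloor n/2\rfloor}\det W$, which is an integer. The \emph{level} of a rational matrix is the least common denominator of its entries.

\begin{theorem}[\cite{WX,W13,W17}]\label{wang}
Suppose that $\det W\neq0$ and that $H$ has the same generalized spectrum as $G$. Then $A(H)=Q^TA(G)Q$ for a rational orthogonal $Q$ with $Q\one=\one$. If an odd prime $p$ divides the level of $Q$, then $p^2\mid\det W$. If $\vartheta(G)$ is odd, then the level is odd.
\end{theorem}

The last assertion is stated in \cite{W17} for odd square-free $\vartheta(G)$, but its proof uses only that $\vartheta(G)$ is odd.

\section{Proof of Theorem \ref{main}}

We show first that a matrix with $\rho(M(Q))\ge e^{-h}$ is almost never anything but a signed permutation or a Godsil--McKay switch. We then show that tame matrices satisfy this inequality. We begin with two lemmas on small sets of vertices.

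\begin{lemma}\label{rows}
Outside a negligible event, the following holds for every $S$ with $|S|\le m+1$ and every linear map $\phi:\R^S\to\R^S$ that sends all rows of $A[\bar S,S]$ into $\{0,1\}^S$. More than $\frac7{16}$ of the vectors of $\{0,1\}^S$ lie in the row space of $A[\bar S,S]$ and are sent into $\{0,1\}^S$ by $\phi$.
\end{lemma}
\begin{proof}
Let $\mathcal X$ be the set of these vectors. It is determined by $S$, a basis of rows, and the images of that basis. So there are $e^{o(n)}$ possibilities for $(S,\mathcal X)$. All $n-|S|$ rows lie in $\mathcal X$. For a fixed $\mathcal X$ of density at most $\frac7{16}$, this has probability at most $(\frac7{16})^{n-m-1}$.
\end{proof}

\begin{lemma}\label{classify}
Let $R$ be an orthogonal $k\times k$ matrix that is not a signed permutation matrix. Suppose that $R^Tx\in\{0,1\}^k$ for more than $\frac7{16}$ of the vectors $x\in\{0,1\}^k$. Then, up to the order of its columns, $R=Q_C$ for some set $C$ of four indices.
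\end{lemma}
\begin{proof}
Let $C$ be the set of non-integral rows. After permuting columns, $R=R_0\oplus D$, where $R_0$ is indexed by $C$ and $D$ is diagonal with entries $\pm1$. Clearly $|C|\ge2$.

Suppose that $|C|=2$. Then $R_0^T$ sends $(1,0)$ and $(0,1)$ to non-integral vectors. If it sent $(1,1)$ to a $(0,1)$-vector, that vector would be $(1,1)$. Each column $(a,b)$ would satisfy $a+b=a^2+b^2=1$ and so be integral. Hence at most a quarter of the vectors $x$ qualify, a contradiction.

So $|C|\ge3$. By Lemma~\ref{triple}, the images of $e_i$, $i\in C$, in $\Z^k/M(R)$ all equal one element of order two. Thus each row of $R_0$ has exactly four nonzero entries, all $\pm\frac12$, and all rows have the same support. As $R_0$ has no zero column, $|C|=4$. Only the eight vectors of even weight in $\{0,1\}^C$ have integral images. The density assumption forces all eight images to be $(0,1)$-vectors, and it forces $D=I$. In particular $R_0^T\one=\one$. So each column of $R_0$ has exactly one entry $-\frac12$, and different columns have it in different places.
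\end{proof}

We now turn to general subgroups $M\le\Z^n$. Let $z_1,\dots,z_n$ be independent, each equal to $0$ with probability $\frac34$ and to each of $\pm1$ with probability $\frac18$. Let $\mu_S$ be the distribution of $\sum_{i\in S}z_i\bar e_i$ on $\Z^n/M$. By Fourier inversion,
\[
\mu_S(t)=\int\hat\mu_S(\theta)\cos(2\pi\theta\cdot t)\,d\theta,\qquad
\hat\mu_S(\theta)=\prod_{i\in S}\frac{3+\cos2\pi\theta_i}{4},
\]
where $d\theta$ is the Haar probability measure of $M^*/\Z^n$. Since $|\cos\pi s|\le(3+\cos2\pi s)/4$, we have
\begin{equation}\label{dom}
\rho_S(M)\le\int\prod_{i\in S}|\cos\pi\theta_i|\,d\theta\le\mu_S(0).
\end{equation}
Define
\[
\|t\|_S=\Big(1-\frac{\mu_S(t)}{\mu_S(0)}\Big)^{1/2}
=\Big(\frac1{2\mu_S(0)}\int\hat\mu_S(\theta)\,\big|1-e^{2\pi\mathrm i\,\theta\cdot t}\big|^2d\theta\Big)^{1/2}.
\]
The second expression shows that $\|\cdot\|_S$ is symmetric and subadditive. For $i\notin S$,
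\begin{equation}\label{step}
\mu_{S\cup\{i\}}(0)=\mu_S(0)\big(1-\tfrac14\|\bar e_i\|_S^2\big).
\end{equation}

A \emph{frame} for $M$ is a sequence of disjoint sets $S_1,\dots,S_{20}$ whose union $S$ has at most $m$ elements, such that for every $i\notin S$ the element $\bar e_i$ lies in
\[
\Sigma=\{t\in\Z^n/M:\ \|t\|_{S_a}\le\tfrac1{20}\text{ for }a=1,\dots,20\}.
\]
Every $t\in\Sigma$ has $\mu_{S_1}(t)>0$. Hence $\Sigma$ is finite, and each of its elements is represented by a vector of $\{0,\pm1\}^S$. We call the frame \emph{full} if $|\Sigma|\,\rho_S(M)>\frac13$.

\begin{lemma}\label{frame}
If $\rho(M)\ge e^{-h}$, then $M$ has a frame.
\end{lemma}
\begin{proof}
Construct $S_1,\dots,S_{20}$ in turn. Start with $S_a=\emptyset$. As long as some index $i$ outside $S_1\cup\dots\cup S_a$ has $\|\bar e_i\|_{S_a}>\frac1{20}$, add it to $S_a$. By \eqref{step}, each addition multiplies $\mu_{S_a}(0)$ by less than $1-\frac1{1600}$. By \eqref{dom}, $\mu_{S_a}(0)\ge e^{-h}$ throughout. So $|S_a|\le1600h$.
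\end{proof}

\begin{lemma}\label{full}
Suppose that $M$ has a full frame with union $S$. Then every $\theta\in M^*$ with $|\theta|\le1$ has $\theta_i\in\Z$ for all $i\notin S$.
\end{lemma}
\begin{proof}
Fix $a$ and write $\mu=\mu_{S_a}$. By \eqref{dom} and fullness, $|\Sigma|\mu(0)>\frac13$. Let $\Gamma$ be the set of sums of ten elements of $\Sigma$. By subadditivity, $\mu(t)\ge\frac34\mu(0)$ on $\Gamma$. Therefore
\[
|\Gamma|\le\frac{4}{3\mu(0)}<4|\Sigma| .
\]

We claim that $\Gamma$ is the group generated by $\Sigma$. The set $\Sigma$ is symmetric and contains $0$. If the claim fails, the Cayley graph generated by $\Sigma$ has vertices at distances $0$, $3$, $6$ and $9$ from $0$. The translates of $\Sigma$ by these four vertices are disjoint and lie in $\Gamma$, which contradicts $|\Gamma|<4|\Sigma|$.

Now let $\theta\in M^*$ have $\theta_i\notin\Z$ for some $i\notin S$. Since $\bar e_i\in\Gamma$, the character $\theta$ is nontrivial on the finite group $\Gamma$. Hence
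\[
1-\hat\mu(\theta)\ge\sum_{t\in\Gamma}\mu(t)\big(1-\cos(2\pi\theta\cdot t)\big)\ge\tfrac34\mu(0)|\Gamma|>\tfrac14 .
\]
On the other hand, $1-\hat\mu(\theta)\le\frac{\pi^2}{2}\sum_{j\in S_a}\theta_j^2$. Summing over the twenty disjoint sets gives $|\theta|^2>20/(2\pi^2)>1$.
\end{proof}

The next lemma is the main probabilistic step.

\begin{lemma}\label{count}
With probability $1-e^{o(n)}3^{-n}$, every frame of every invariant subgroup is full.
\end{lemma}
\begin{proof}
Let $M$ be invariant with a frame that is not full. Let $L$ be the lattice generated by the vectors of $M\cap\Z^S$ whose entries are at most $n^2$ in absolute value. A vector of $\Z^S$ with entries of this size lies in $M$ if and only if it lies in $L$. So $L$ and the sets $S_a$ determine $\rho_S(M)$. They also determine a set $\Sigma'\subseteq\{0,\pm1\}^S$ containing exactly one representative of each element of $\Sigma$, say the lexicographically first.

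For $i\notin S$, let $c_i\in\Sigma'$ represent $\bar e_i$. Let $\pi:\Z^n\to\Z^S$ be the homomorphism that fixes $e_j$ for $j\in S$ and sends $e_i$ to $c_i$ for $i\notin S$. Then $\pi y\equiv y\pmod M$ for all $y$. For $j\in S$ put $\gamma_j=\pi Ae_j$, a vector with entries at most $n$ in absolute value. For $i\notin S$ we have $e_i-c_i\in M$, and so $\pi A(e_i-c_i)\in M$. This vector has entries at most $n+mn\le n^2$ in absolute value. Hence
\begin{equation}\label{coset}
A[S,\{i\}]+\sum_{k\notin S}A_{ki}c_k-\sum_{j\in S}(c_i)_j\gamma_j\in L\qquad(i\notin S).
\end{equation}

We take a union bound over the data $(S_a)$, $L$, $(\gamma_j)$ and $(c_i)$. A lattice of rank $r$ that contains independent vectors $v_1,\dots,v_r$ has a basis in $\sum_j[0,1]v_j$. So $L$ has a basis with entries at most $mn^2$ in absolute value. It follows that there are $\exp(O(m^2\log n))=e^{o(n)}$ choices for $(S_a)$, $L$ and $(\gamma_j)$. Given these, there are $|\Sigma|^{n-|S|}$ choices for $(c_i)$.

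Fix all the data and condition on $A[\bar S,\bar S]$. The columns $A[S,\{i\}]$, $i\notin S$, are independent and uniform in $\{0,1\}^S$, and \eqref{coset} places each of them in a prescribed coset of $L$. This has probability at most $\rho_S(M)^{n-|S|}$. Since $|\Sigma|\rho_S(M)\le\frac13$, the total probability is at most $e^{o(n)}3^{-(n-m)}$.
\end{proof}

Put $\Lambda=n^{6m}$, and note that $\log\Lambda=O(\sqrt n)$. We can now prove the structure theorem.

\begin{lemma}\label{structure}
Outside a negligible event, every invariant subgroup $M$ with $\rho(M)\ge e^{-h}$ has the following two properties.
\begin{itemize}
\item[(i)] There is a set $S$ with $|S|\le m$ such that every $\theta\in M^*$ with $|\theta|\le1$ is integral outside $S$.
\item[(ii)] The index of $M$ is finite and at most $\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Lemmas~\ref{frame}, \ref{full} and \ref{count}, with $S$ the union of a frame.

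Suppose that the index exceeds $\Lambda$. Then $\Z^n/M$ has more than $n^{6|S|}$ characters. By the pigeonhole principle, two of them differ by at most $n^{-6}$ modulo $1$ at each $\bar e_j$, $j\in S$. Every other $\bar e_i$ is a $\{0,\pm1\}$-combination of these elements. So the difference of the two characters is represented by some $\theta\in M^*$ with $0<|\theta|\le n^{-4}$.

The vectors $\theta$, $A\theta$ and $A^2\theta$ lie in $M^*$ and have norm less than $1$. By (i), they vanish outside $S$. Thus the restrictions of $\theta$ and $A\theta$ to $S$ lie in the kernel of $A[\bar S,S]$. By Lemma~\ref{rows} with $\phi=0$, we may assume that the row space of this matrix contains more than $\frac7{16}$ of $\{0,1\}^S$. The kernel then has dimension at most one, so $\theta$ is an eigenvector of $A$. By Lemma~\ref{triple}, $\theta$ has at most two nonzero entries. Hence the graph has an isolated vertex, or two vertices with the same neighbours among the other $n-2$ vertices. Both events are negligible.
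\end{proof}

To treat condition (a) we need a bound on nullities that holds over all fields. Put $d=\lceil4\sqrt n\,\rceil$.

\begin{lemma}\label{nullity}
Outside a negligible event, $A[V,V]-\lambda I$ has nullity less than $d$ for every $V\subseteq[n]$, every field $F$ and every $\lambda\in F$.
\end{lemma}
\begin{proof}
A symmetric matrix has a nonsingular principal submatrix whose order is its rank. So if the conclusion fails, there are disjoint sets $P,D$ with $|D|=d$ such that $(A-\lambda I)[P,P]$ is nonsingular and
\[
\det\big((A-\lambda I)[P\cup\{i\},P\cup\{j\}]\big)=0\qquad(i,j\in D).
\]
Fix $P$, $D$ and all entries of $A$ outside $A[D,D]$. We show that only $n^{O(1)}$ blocks $A[D,D]$ are possible.

Let $\mathfrak p\subset\Z[x]$ be the prime ideal of polynomials vanishing at $\lambda$, and let $f=\det((A-xI)[P,P])$. Then $f\notin\mathfrak p$. For $i\ne j$, the displayed equation says that $A_{ij}f+f_{ij}\in\mathfrak p$, where $f_{ij}\in\Z[x]$ depends only on the fixed entries. So $\mathfrak p$ determines the block. For $i=j=\min D$, the equation says that $\mathfrak p$ contains a fixed monic polynomial of degree at most $n$. Choose a monic irreducible factor $\varphi\in\mathfrak p$ of it; there are at most $n$ choices.

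If $\varphi$ divides every $A_{ij}f+f_{ij}$, then $\varphi$ determines the block, because $\varphi\nmid f$. Otherwise $\mathfrak p$ contains one of the at most $2n^2$ polynomials $\psi=af+f_{ij}$, $a\in\{0,1\}$, that are not divisible by $\varphi$. The ring $\Z[x]/(\varphi,\psi)$ has order $|\mathrm{Res}(\varphi,\psi)|\le\exp(O(n^2\log n))$, since the roots of $\varphi$ have modulus at most $n$. It therefore has $O(n^2\log n)$ prime ideals.

Summing over $P$ and $D$, the failure probability is at most $3^nn^{O(1)}2^{-\binom d2}$.
\end{proof}

\begin{lemma}\label{marked}
Outside a negligible event, every invariant subgroup $M$ that contains at least $\sqrt n\log^2n$ of the vectors $e_i$ has $\rho(M)\ge e^{-h}$.
\end{lemma}
\begin{proof}
Let $K=\lceil\sqrt n\log^2n\rceil$. Fix a set $U$ of $K$ vertices, and put $V=\bar U$, $A_0=A[V,V]$ and $a_u=A[V,\{u\}]$ for $u\in U$. Regard $\Z^V$ as a $\Z[x]$-module with $x$ acting as $A_0$, and let $N$ be the submodule generated by the $a_u$. The invariant subgroups containing $\Z^U$ are exactly the groups $\Z^U\oplus N'$ with $N'\supseteq N$ a submodule. Such a group has the same index and the same value of $\rho$ as $N'$. So it suffices to show that $\rho(N)\ge e^{-h}$ for every $U$.

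Assume the conclusions of Lemmas~\ref{structure} and \ref{nullity}, and suppose that $\rho(N)<e^{-h}$. We shall find $U_0\subseteq U$ with $|U_0|\le2d$, and a submodule $N'\supseteq N$ with $\rho(N')<e^{-h}$, such that
\begin{quote}
$(*)$\quad $N'$ belongs to a list of $e^{O(n)}$ submodules that depends only on $A_0$, $U_0$ and $(a_u)_{u\in U_0}$.
\end{quote}
By Lemma~\ref{structure}(ii), the inequality $\rho(N')<e^{-h}$ is automatic when the index of $N'$ exceeds $\Lambda$. For a monic irreducible factor $\varphi$ of the characteristic polynomial of $A_0$, put $E_\varphi=\Q^V/\varphi(A_0)\Q^V$. This is a vector space of dimension less than $d$ over the field $\Q[x]/(\varphi)$. We distinguish three cases.

\medskip\noindent\textbf{Case 1.} \emph{$\Z^V/N$ is infinite.} For some $\varphi$, the $a_u$ span a proper subspace of $E_\varphi$. Choose $U_0$ with $|U_0|\le d$ so that the $a_u$, $u\in U_0$, span the same subspace. Let $N'$ be its preimage in $\Z^V$. Then $N'$ has infinite index, and the list has one member for each $\varphi$.

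\medskip\noindent\textbf{Case 2.} \emph{$\Z^V/N$ is finite and has a composition factor $\Z[x]/\mathfrak m$ of order greater than $\Lambda$.} Put $N'=N+\mathfrak m\Z^V$. This is a proper submodule, so its index exceeds $\Lambda$. The characteristic polynomial of $A_0$ lies in $\mathfrak m$, and hence so does one of its factors $\varphi$. Choose $U_1$ with $|U_1|\le d$ so that the $a_u$, $u\in U_1$, span $E_\varphi$. The submodule
\[
N_1=\varphi(A_0)\Z^V+\sum_{u\in U_1}\Z[A_0]\,a_u
\]
has finite index. As a group it is generated by vectors with entries at most $(2n)^n$ in absolute value, so the index is at most $\exp(O(n^2\log n))$. Since $N_1\subseteq N'$, the field $\Z[x]/\mathfrak m$ is a composition factor of $\Z^V/N_1$. This leaves $O(n^2\log n)$ choices for $\mathfrak m$. Finally, $\Z^V/\mathfrak m\Z^V$ has dimension less than $d$ over $\Z[x]/\mathfrak m$. So $N'$ is generated by $\mathfrak m\Z^V$ and the $a_u$ with $u$ in some set $U_2$ of size at most $d$. Take $U_0=U_1\cup U_2$. The choices of $\varphi$, $U_1$, $U_2$ and $\mathfrak m$ give a list of size $e^{o(n)}$.

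\medskip\noindent\textbf{Case 3.} \emph{$\Z^V/N$ is finite and all its composition factors have order at most $\Lambda$.} If $N$ has index at most $\Lambda$, take $N'=N$. Otherwise descend along a composition series from $\Z^V$ to $N$, and let $N'$ be the first term of index greater than $\Lambda$. In both situations $N'$ has index at most $Y=\Lambda^2$. Take $U_0=\emptyset$, and let the list consist of all submodules of index at most $Y$.

We bound the size of this list. There are at most $Y^2$ abelian groups of order at most $Y$, and each has at most $Y^{\log_2Y}$ endomorphisms. So there are at most $Y^{2+\log_2Y}$ possible quotient modules $T$. If $k$ is a simple module, homomorphisms $\Z^V\to k$ correspond to the vectors of an eigenspace of $A_0$ over the field $k$. Thus there are at most $|k|^d$ of them. Induction along a composition series of $T$ gives $|\mathrm{Hom}_{\Z[x]}(\Z^V,T)|\le|T|^d$. The list therefore has at most $Y^{2+\log_2Y+d}=e^{O(n)}$ members.

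\medskip
This proves $(*)$. Now fix $U$ and $U_0$, and condition on $A_0$ and $(a_u)_{u\in U_0}$. The other columns $a_u$, of which there are at least $K-2d$, are independent and uniform in $\{0,1\}^V$. They all lie in a given $N'$ with $\rho(N')<e^{-h}$ with probability at most $e^{-h(K-2d)}$. Summing over the list and over the at most $3^n$ pairs $(U,U_0)$ gives $\exp(O(n)-n\log n)$, which is negligible.
\end{proof}

Condition (c) reduces to (a) by a union bound of the kind used in \cite{WZ,Zhao}.

\begin{lemma}\label{height}
Outside a negligible event, every orthogonal $Q$ that satisfies (c) and makes $Q^TAQ$ integral also satisfies (a).
\end{lemma}
\begin{proof}
Every row and column of $Q$ has at most $n^{2/9}$ nonzero entries. If (a) fails, at least $n/2$ columns are non-integral. We can then choose greedily $t=\lfloor n^{5/9}/2\rfloor$ non-integral columns $q_1,\dots,q_t$ with disjoint supports. There are $\exp(O(tn^{2/9}\log n))$ possibilities for these vectors.

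All their entries have modulus less than $1$. So for $a\ne b$, changing one edge between the supports of $q_a$ and $q_b$ changes $q_a^TAq_b$ by a non-integer. The events $q_a^TAq_b\in\Z$, $a<b$, thus have probability at most $\frac12$ each. They depend on disjoint sets of edges. The total probability is at most $2^{-\binom t2}\exp(O(tn^{2/9}\log n))=\exp(-\Omega(n^{10/9}))$.
\end{proof}

\begin{lemma}\label{rigid}
Outside a negligible event, every tame $Q$ for which $Q^TAQ$ is an adjacency matrix is either a signed permutation matrix, or equal to $\pm Q_CP$ for a switching set $C$ and a permutation matrix $P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}, $M(Q)$ is invariant. We have $\rho(M(Q))\ge e^{-h}$. Under (b) this is immediate, under (a) it follows from Lemma~\ref{marked}, and (c) reduces to (a) by Lemma~\ref{height}. The columns of $Q$ are unit vectors in $M(Q)^*$. So by Lemma~\ref{structure}(i), the set $S_0$ of non-integral rows of $Q$ has at most $m$ elements. We may assume that $S_0$ is nonempty.

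After permuting columns, $Q=Q_0\oplus D$, where $Q_0$ is indexed by $S_0$ and $D$ is diagonal with entries $\pm1$. Replacing $Q$ by $-Q$ if necessary, we may assume that the set $Z$ on which $D$ is $-1$ contains at most half of $\bar S_0$. As $Q^TAQ$ has no negative entry, no edge joins $Z$ to the rest of $\bar S_0$. The probability that such sets exist with $|Z|\ge2$ is at most
\[
e^{o(n)}\sum_{2\le z\le n/2}\binom nz2^{-z(n-m-z)}=e^{o(n)}4^{-n}.
\]
So we may assume that $|Z|\le1$.

Put $S=S_0\cup Z$. Then $Q=R\oplus I$, where $R$ is indexed by $S$ and is not a signed permutation matrix. The map $R^T$ sends each row of $A[\bar S,S]$ to the corresponding row of $(Q^TAQ)[\bar S,S]$, which is a $(0,1)$-vector. By Lemmas~\ref{rows} and \ref{classify}, $Q=Q_C$ up to the order of its columns. Since $Q_C^TAQ_C$ is an adjacency matrix, $C$ is a switching set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
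If $Q$ is a signed permutation matrix and $Q^TA(G)Q=A(H)$, then $H$ is isomorphic to $G$. So (i) follows from Lemmas~\ref{rigid} and \ref{gm}. Every $Q_C$ is tame. Hence (i) and Lemma~\ref{gm} with $V=[n]$ show that the proportion in (ii) is
\[
(2+o(1))\binom n42^{-n}+O(n^22^{-n})=\Big(\frac1{12}+o(1)\Big)n^42^{-n}.
\]

It remains to pass to unlabelled graphs. We have $g_n=(1+O(n^22^{-n}))2^{\binom n2}/n!$; see \cite[Chapter 9]{HP}. So the labelled and unlabelled proportions of any isomorphism-invariant property differ by $O(n^22^{-n})$. Finally, $g_{n-1}/g_n\sim n2^{1-n}$.
\end{proof}

\section{Extensions to spectral characterization}

For a natural strengthening of the spectrum, every mate arises from a tame matrix, and we obtain the exact failure rate with no restriction on $Q$. Let $U\subseteq[n]$. Say that graphs $G$ and $H$ on $[n]$ have the \emph{same spectral data at $U$} if $G-S$ and $H-S$ are cospectral for every $S\subseteq U$ with $|S|\le2$.

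\begin{theorem}\label{boundary}
Let $\sqrt n\log^2n\le|U|\le n/2$. The probability that some graph not isomorphic to $G$ has the same spectral data at $U$ as the random graph $G$ is
\[
(2+o(1))\binom{n-|U|}{4}2^{-n}.
\]
\end{theorem}
\begin{proof}
Let $\chi$ denote the characteristic polynomial, and put $F=(xI-A)^{-1}=\sum_{k\ge0}A^kx^{-k-1}$. By Jacobi's identity,
\[
F_{ii}=\frac{\chi_{G-i}}{\chi_G},\qquad F_{ii}F_{jj}-F_{ij}^2=\frac{\chi_{G-i-j}}{\chi_G}.
\]
The series $F_{ij}$ has nonnegative coefficients. So the data determine $(A^k)_{ij}$ for all $i,j\in U$ and all $k$.

Let $H$, with adjacency matrix $B$, have the same data. Then $B^ke_i\mapsto A^ke_i$, for $i\in U$ and $k\ge0$, defines an isometry between invariant subspaces that intertwines $B$ and $A$. The restrictions of $B$ and $A$ to the orthogonal complements have equal spectra. So the isometry extends to an orthogonal $Q$ with $Q^TAQ=B$ and $Qe_i=e_i$ for $i\in U$. This $Q$ is tame. By Lemma~\ref{rigid}, outside a negligible event $H$ is isomorphic to $G$ or to its switch on a switching set disjoint from $U$.

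Conversely, switching on a set disjoint from $U$ preserves the data. The result now follows from Lemma~\ref{gm} with $V=\bar U$.
\end{proof}

Outside an exponentially small set of graphs, we can also remove most of the square-free requirement from Wang's criterion. The \emph{powerful part} of a nonzero integer is the product of the prime powers $p^a$, $a\ge2$, that divide it exactly.

\begin{theorem}
All but a proportion $O(n^42^{-n})$ of the graphs $G$ on $n$ vertices have the following property. If $\vartheta(G)$ is odd and its powerful part is at most $\exp(\sqrt n/\log n)$, then $G$ is DGS.
\end{theorem}
\begin{proof}
Let $H$ have the same generalized spectrum as $G$, and take $Q$ from Theorem~\ref{wang}. The invariant group $M(Q)$ contains $\one$, and hence all columns of $W$. So its index divides $\det W$. Every prime divisor of the index divides the level of $Q$. By Theorem~\ref{wang}, the index therefore divides the powerful part of $\vartheta(G)$. Thus $Q$ satisfies (b), and Theorem~\ref{main}(ii) applies.
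\end{proof}

\section{Conclusions and future work}

We have determined the asymptotic number of graphs that have a cospectral mate through a tame orthogonal matrix. Almost every such graph has exactly one such mate, and it comes from Godsil--McKay switching on four vertices. A counterexample to Conjecture~\ref{conj}, and in particular to Haemers' conjecture, would have to use matrices with fewer than $\sqrt n\log^2n$ integral rows that are either irrational or of index above $\exp(\sqrt n/\log n)$.

The scale $\sqrt n$ enters through Lemma~\ref{count}, where describing a frame costs a factor $\exp(O(m^2\log n))$ and the gain is $3^{-n}$. It would be interesting to extend Lemma~\ref{structure} to $h=cn$. A natural next goal is Conjecture~\ref{conj} for the generalized spectrum. For controllable graphs the conjugating matrix is then rational, and Theorem~\ref{main} leaves only the matrices of large index.

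\begin{thebibliography}{99}
\small
\bibitem{ABS} A. Abiad, N. van de Berg, R. Simoens, Counting cospectral graphs obtained via switching, arXiv preprint, 2025.
\bibitem{AH} A. Abiad, W. H. Haemers, Cospectral graphs and regular orthogonal matrices of level 2, Electron. J. Combin. 19(3) (2012), P13.
\bibitem{DH} E. R. van Dam, W. H. Haemers, Which graphs are determined by their spectrum?, Linear Algebra Appl. 373 (2003), 241--272.
\bibitem{FJLS} A. Ferber, V. Jain, K. Luh, W. Samotij, On the counting problem in inverse Littlewood--Offord theory, J. London Math. Soc. 103 (2021), 1333--1362.
\bibitem{FJSS} A. Ferber, V. Jain, A. Sah, M. Sawhney, Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial, Math. Proc. Cambridge Philos. Soc. 174 (2023), 233--246.
\bibitem{GM} C. D. Godsil, B. D. McKay, Constructing cospectral graphs, Aequationes Math. 25 (1982), 257--268.
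\bibitem{Hae} W. H. Haemers, Are almost all graphs determined by their spectrum?, Not. S. Afr. Math. Soc. 47 (2016), 42--45.
\bibitem{HS} W. H. Haemers, E. Spence, Enumeration of cospectral graphs, European J. Combin. 25 (2004), 199--211.
\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, Period. Math. Hungar. 8 (1977), 197--211.
\bibitem{HP} F. Harary, E. M. Palmer, Graphical Enumeration, Academic Press, 1973.
\bibitem{KK} I. Koval, M. Kwan, Exponentially many graphs are determined by their spectrum, Q. J. Math. 75 (2024), 869--899.
\bibitem{LV} N. Lvov, A. Van Werde, On the satisfaction frequency of spectral characterization conditions, arXiv:2603.26932.
\bibitem{NV} H. H. Nguyen, V. Vu, Optimal inverse Littlewood--Offord theorems, Adv. Math. 226 (2011), 5298--5319.
\bibitem{NW} H. H. Nguyen, M. M. Wood, Local and global universality of random matrix cokernels, Math. Ann. (2025).
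\bibitem{Odl} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, J. Combin. Theory Ser. A 47 (1988), 124--133.
\bibitem{TV} T. Tao, V. Vu, A sharp inverse Littlewood--Offord theorem, Random Structures Algorithms 37 (2010), 525--539.
\bibitem{BW} N. Van de Berg, A. Van Werde, Are sparse graphs typically determined by their spectrum?, arXiv:2602.22757.
\bibitem{W13} W. Wang, Generalized spectral characterization of graphs revisited, Electron. J. Combin. 20(4) (2013), P4.
\bibitem{W17} W. Wang, A simple arithmetic criterion for graphs being determined by their generalized spectra, J. Combin. Theory Ser. B 122 (2017), 438--451.
\bibitem{WQH} W. Wang, L. Qiu, Y. Hu, Cospectral graphs, GM-switching and regular rational orthogonal matrices of level $p$, Linear Algebra Appl. 563 (2019), 154--177.
\bibitem{WX} W. Wang, C.-X. Xu, A sufficient condition for a family of graphs being determined by their generalized spectra, European J. Combin. 27 (2006), 826--840.
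\bibitem{WZ} W. Wang, D. Zhao, Almost all graphs have no cospectral mate with fixed level, arXiv preprint, 2025.
\bibitem{Xiang} Z. Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047.
\bibitem{Zhao} D. Zhao, Almost all graphs have no cospectral mates with height relative small to its order, arXiv:2604.02165.
\end{thebibliography}

\end{document}
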